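\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\overline{\mathcal{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Maximal energy per vertex by Cauchy-Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Van Dam, Haemers, and Koolen that bounds the energy per vertex of a
$k$-regular graph and identifies the incidence graphs of projective planes of order $k-1$ (and the triangle, if $k=2$)
as the connected graphs that meet the bound. Once each eigenvalue $\lambda$ is given the weight $k^2-\lambda^2$, the
bound follows from the Cauchy-Schwarz inequality, without optimization and without an auxiliary polynomial. The
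extremal graphs are then read off from the square of the adjacency matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a graph on $n$ vertices whose adjacency matrix $A$ has eigenvalues $\lambda_1\geq\dots\geq\lambda_n$.
Following Gutman \cite{gutman78}, whose motivation came from chemistry, one calls $\sum_i|\lambda_i|$ the energy of
$\G$; the book \cite{energybook} surveys the subject. Our concern is the {\em energy per vertex}
\[
\E(\G)=\frac1n\sum_{i=1}^n|\lambda_i|.
\]

The classical upper bounds on the energy come from the Cauchy-Schwarz inequality. McClelland \cite{McC} applied it to
the whole spectrum, which gives $\E(\G)\leq\sqrt{k}$ if $\G$ is $k$-regular, and Koolen and Moulton \cite{km} applied
it after setting the largest eigenvalue aside. Van Dam, Haemers, and Koolen \cite{DHK} found a bound in terms of $k$
alone that is met by the incidence graphs of projective planes (Theorem~\ref{thm:main} below). Their proof passes to
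the bipartite double and solves a nonlinear program by two rounds of the Karush-Kuhn-Tucker conditions. For the case of
equality it invokes the Friendship theorem and a spectral characterization of the incidence graphs. They also tried
Cauchy-Schwarz on the eigenvalues other than $\pm k$, and observed that the resulting estimate gets worse as $n$ grows.

Two more elementary proofs of the bound have appeared since. Arizmendi and Fernandez Hidalgo \cite{AF} construct a
one-parameter family of quartic polynomials that majorize $|x|$, and optimize over the parameter. They settle equality
by means of known descriptions of regular graphs with three or four eigenvalues. The shortest earlier proof that we
know is that of Acharya, Jiang, and Zhang \cite[Sec.~4]{AJZ}, which covers graphs of maximum degree $k\geq3$ but does
not treat equality. It starts from the polynomial
\begin{equation}\label{eq:quartic}
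(x-k)\bigl(x-\sqrt{k-1}\bigr)^2\bigl(x+k+2\sqrt{k-1}\bigr),
\end{equation}
which vanishes at $k$ and $\sqrt{k-1}$ and is designed to have no cubic term. The polynomial is expanded and summed
over the $|\lambda_i|$, and the outcome is matched with the bound.

In this paper, we show that Cauchy-Schwarz suffices after all, provided that the eigenvalue $\lambda$ gets the weight
$k^2-\lambda^2$. The input is the same as in \cite{DHK}, namely a count of closed walks of lengths $2$ and $4$. But
there is no program to solve and no polynomial to find or expand, and the value $\sqrt{k-1}$ comes out of the argument
instead of being put in. Section~\ref{sec:bound} contains the whole proof, including the case of equality, for which
we need neither the Friendship theorem nor any classification of graphs by their spectra. The rest of the paper is
supplementary. In Section~\ref{sec:asy} we shorten the proof that the bound is asymptotically tight, and in
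Section~\ref{sec:final} we comment on graphs that are not regular.

\section{The upper bound and the extremal graphs}\label{sec:bound}

The incidence graph of a projective plane of order $k-1$ is a $k$-regular bipartite graph in which any two distinct
vertices of the same color have exactly one common neighbor. As in \cite{DHK} we allow $k=2$, which gives the hexagon.

We use the following textbook facts (see \cite{bh12}). The eigenvalues of a $k$-regular graph lie in $[-k,k]$. If the
graph is connected, then $k$ is a simple eigenvalue, with the all-ones eigenvector. Moreover, $-k$ is then an
eigenvalue exactly when the graph is bipartite, in which case it is simple, with an eigenvector that is $1$ on one
color class and $-1$ on the other.

\begin{theorem}[Van Dam, Haemers, and Koolen \cite{DHK}]\label{thm:main}
Every $k$-regular graph $\G$ with $k\geq2$ satisfies
\[
\E(\G)\leq k-\frac{k(k-1)}{k+\sqrt{k-1}}=\frac{k+(k^2-k)\sqrt{k-1}}{k^2-k+1}.
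\]
Equality holds if and only if each component of $\G$ is the incidence graph of a projective plane of order $k-1$ or,
if $k=2$, a triangle.
\end{theorem}

\begin{proof}
From each vertex $u$ there are $k^2$ closed walks of the form $uvuwu$, and $k(k-1)$ of the form $uvwvu$ with $w\neq u$.
Hence $\sum_i\lambda_i^4=\tr A^4\geq nk(2k-1)$, while $\sum_i\lambda_i^2=\tr A^2=nk$. The weights
\[
p_i=\frac{k^2-\lambda_i^2}{nk(k-1)}
\]
are therefore nonnegative with sum $1$, and by Cauchy-Schwarz
\[
\Bigl(\sum_i p_i|\lambda_i|\Bigr)^2\leq\sum_i p_i\lambda_i^2\leq\frac{nk^3-nk(2k-1)}{nk(k-1)}=k-1.
\]
Now write $k-|\lambda_i|=(k^2-\lambda_i^2)/(k+|\lambda_i|)$ and sum over $i$. By the inequality between the harmonic
and arithmetic means (Cauchy-Schwarz again),
\begin{equation}\label{eq:main}
\frac{k-\E(\G)}{k(k-1)}=\sum_i\frac{p_i}{k+|\lambda_i|}\geq\frac1{k+\sum_i p_i|\lambda_i|}\geq\frac1{k+\sqrt{k-1}}.
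\end{equation}
This is the bound.

The first inequality in \eqref{eq:main} is tight precisely when the $|\lambda_i|$ with $p_i>0$ have a common value, and
the second is then tight precisely when this value is $\sqrt{k-1}$. So $\G$ meets the bound if and only if
\begin{equation}\label{eq:spec}
\text{every eigenvalue of $A^2$ equals $k^2$ or $k-1$.}
\end{equation}
This holds for $\G$ if and only if it holds for each component, so let $\G$ be connected.

By the {\em parts} of $\G$ we mean its two color classes if $\G$ is bipartite, and its whole vertex set otherwise. Let
$m$ be their size ($n/2$ or $n$), and let $K_{uv}$ be $1$ if $u$ and $v$ lie in the same part and $0$ if not. The
characteristic vectors of the parts span the eigenspace of $A^2$ for $k^2$, so $\frac1mK$ is the orthogonal projection
onto this eigenspace. Thus \eqref{eq:spec} says that
\[
A^2=(k-1)I+\frac{k^2-k+1}{m}\,K.
\]
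Since $A^2$ has diagonal entries $k$, this forces $m=k^2-k+1$ and $A^2=(k-1)I+K$. In other words, any two distinct
vertices in the same part have exactly one common neighbor. If $\G$ is bipartite, it is therefore the incidence graph
of a projective plane of order $k-1$. If not, then its eigenvalues are $k$ (once) and $\pm\sqrt{k-1}$, and $\tr A=0$
shows that $k$ is an integer multiple of $\sqrt{k-1}$. Then $k-1$ divides $k^2$, so $k=2$ and $n=m=3$, and $\G$ is a
triangle.

Conversely, the incidence graphs and the triangle satisfy $A^2=(k-1)I+K$. The eigenvalues of this matrix are $k-1$ and
its row sum $k^2$, so \eqref{eq:spec} holds.
\end{proof}

We remark that multiplying a measure by a factor that vanishes at an endpoint is a classical device, known from
Gauss-Radau quadrature (see \cite{gautschi}), and that the divisibility argument is borrowed from the last step of the
usual proof of the Friendship theorem (see \cite{BOOK}). The proof also explains the polynomials of \cite{AJZ,AF}. If
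one estimates the sum in \eqref{eq:main} term by term, using the tangent to the convex function
$y\mapsto1/(k+\sqrt{y})$ at $y=k-1$, then the error in the $i$th term is a constant multiple of \eqref{eq:quartic} at
$x=|\lambda_i|$. So the approaches are closely related; taking means first is what makes the polynomial and its
coefficients unnecessary.

\section{Affine planes and asymptotic tightness}\label{sec:asy}

Graphs that come close to the bound for every $k$ are obtained in \cite{DHK} by deleting points and lines from an
affine plane. We use one of those constructions, but avoid keeping track of multiplicities by estimating the energy
through the second eigenvalue only, in the manner of \cite{Niki}.

\begin{proposition}\label{prop:lower}
If $q$ is a prime power and $2\leq k\leq q$, then some $k$-regular graph $\G$ has $\E(\G)\geq(k-1)/\sqrt{q}$.
\end{proposition}

\begin{proof}
Take two copies of $\mathbb{F}_q^2$, and join $(x,y)$ in the first to $(a,b)$ in the second if $y=ax+b$. Two distinct
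vertices of the first copy have one common neighbor if their first coordinates differ, and none otherwise. The
biadjacency matrix $N$ thus satisfies $NN^{\top}=qI+(J_q-I_q)\otimes J_q$, where $J_q$ is the all-ones matrix of order
$q$. This matrix has eigenvalues $q^2$ (once), $q$, and $0$, so the second largest eigenvalue of the graph is
$\sqrt{q}$.

Restricting $x$ and $a$ to a fixed $k$-subset of $\mathbb{F}_q$ gives an induced subgraph $\G$ that is bipartite and
$k$-regular, with $n=2kq$ vertices. By interlacing (see \cite{bh12}), passing to an induced subgraph does not increase
the second largest eigenvalue. As the spectrum of $\G$ is symmetric, $|\lambda_i|\leq\sqrt{q}$ for $1<i<n$, and so
\[
\E(\G)\geq\frac1{n\sqrt{q}}\sum_{i=2}^{n-1}\lambda_i^2=\frac{nk-2k^2}{n\sqrt{q}}\geq\frac{k-1}{\sqrt{q}}.\qedhere
\]
\end{proof}

The bound in Theorem~\ref{thm:main} equals $\sqrt{k-1}+1/(k+\sqrt{k-1})$, which is less than $\sqrt{k}$. Its
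asymptotic tightness is therefore a consequence of the following.

\begin{corollary}[\cite{DHK}]
For all sufficiently large $k$, some $k$-regular graph $\G$ has $\E(\G)\geq\sqrt{k}-k^{1/40}$.
\end{corollary}

\begin{proof}
By \cite{bhp}, the interval $[x-x^{21/40},x]$ contains a prime for all large $x$. Hence there is a prime $q=k+\ell$
with $0\leq\ell\leq(1+o(1))k^{21/40}$, and for this prime Proposition~\ref{prop:lower} gives
\[
\E(\G)\geq\frac{k}{\sqrt{k+\ell}}-1\geq\sqrt{k}-\frac{\ell}{2\sqrt{k}}-1
\geq\sqrt{k}-\bigl(\tfrac12+o(1)\bigr)k^{1/40}.\qedhere
\]
\end{proof}

\section{Conclusion and further remarks}\label{sec:final}

We have seen that, with the weights $k^2-\lambda_i^2$, the bound of Van Dam, Haemers, and Koolen becomes an instance of
the inequalities between the harmonic, arithmetic, and quadratic means.

The same weights also give the extensions in \cite{AJZ,AF} to graphs that need not be regular. Let $\G$ have maximum
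degree at most $k$, where $k\geq2$, and average degree $d$. With $p_i=(k^2-\lambda_i^2)/(n(k^2-d))$, the argument for
\eqref{eq:main} yields
\[
\E(\G)\leq k-\frac{k^2-d}{k+\sqrt{\tau}},\qquad\text{where}\quad
\tau=\sum_i p_i\lambda_i^2=\frac{k^2d-\frac1n\tr A^4}{k^2-d}.
\]
This is a compact form of the main inequality of \cite{AF}. In terms of the degrees $d_u$, our count of closed walks
gives $\tr A^4\geq\sum_u(2d_u^2-d_u)\geq n(2d^2-d)$. For $k\geq3$ it follows that
\[
(k^2-d)(k-1-\tau)\geq(k-d)(k^2-k-2d)\geq0,
\]
so $\tau\leq k-1$ and $\G$ obeys the bound of Theorem~\ref{thm:main}, which is \cite[Thm.~1.5]{AJZ}. Equality requires
$d=k$, so no new extremal graphs arise.

\end{document}
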